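# A short proof that conformally compact Einstein metrics form a Banach manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of Anderson's theorem that the moduli space of conformally compact Einstein metrics is a Banach manifold whose boundary map is Fredholm of index zero. A change of gauge reduces boundary regularity to four ordinary differential equations. The unique continuation needed for transversality is proved directly, at finite regularity, from one integration by parts. The four-dimensional statement extends to every even dimension.

## 1. Introduction

Let $\bar M$ be a compact connected manifold of dimension $n+1\ge4$, with interior $M$, boundary $\Sigma\ne\emptyset$ and smooth defining function $x$. For $s=m+\alpha$ with $0<\alpha<1$, write $C^s=C^{m,\alpha}$.

Let $E^s$ be the set of metrics $g$ on $M$ such that $\operatorname{Ric}_g=-ng$ and $\bar g=x^2g$ is a $C^s$ metric on $\bar M$. Let $\mathcal D^{s+1}$ be the group of $C^{s+1}$ diffeomorphisms of $\bar M$ fixing $\Sigma$ pointwise, and let $\mathcal C^s$ be the space of $C^s$ conformal classes on $\Sigma$. Put
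$$\mathcal E^s=E^s/\mathcal D^{s+1},\qquad \Pi:\mathcal E^s\to\mathcal C^s,\quad \Pi[g]=[\bar g|_{T\Sigma}].$$
Call $s$ *admissible* if $m\ge2$ and either $n$ is odd or $m<n$.

**Theorem 1.** *Suppose $\pi_1(\bar M,\Sigma)=0$, that is, $\Sigma$ is connected and $\pi_1(\Sigma)\to\pi_1(\bar M)$ is onto. Let $s$ be admissible.*

*(a) In the quotient of the $C^s$ topology, $\mathcal E^s$ is a Hausdorff $C^\infty$ Banach manifold, infinite dimensional if non-empty. The map $\Pi$ is $C^\infty$ and Fredholm of index $0$.*

*(b) If $g\in E^{2+\mu}$, where $0<\mu<1$ and $2+\mu\le s$, has conformal infinity in $\mathcal C^s$, then $\phi^*g\in E^s$ for some $\phi\in\mathcal D^{3+\mu}$.*

*(c) The same charts make $\mathcal E^s$ a separable manifold, with $\Pi$ smooth and Fredholm of index $0$, in the weaker $C^{m,\mu}$ topology, $0<\mu<\alpha$. For odd $n$ this also holds for $m=\infty$ and $m=\omega$, in the $C^\infty$ topology.*

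For $n=3$ and $m\ge3$ this is Anderson's theorem [A, Theorem 1.2], with the boundary regularity implicit in it. For $3\le m<n$ it is [A, Theorem 5.5]. Part (c) covers Anderson's convention of weakening the topology to obtain separability. The model spaces are Banach spaces in the literal sense only in (a).

**Previous proofs.** Graham–Lee [GL], Biquard [B1] and Lee [L] treated neighbourhoods of nondegenerate metrics. The only proof of the full theorem that I know is Anderson's. It follows White's transversality scheme [W] and has two hard inputs.

1. *Boundary regularity.* Anderson uses a Yamabe compactification, harmonic coordinates and a fourth-order elliptic boundary value problem for the Bach equation. Helliwell [H] and Jin [J] extend this method to even dimensions. The second-order method of [CDLS] assumes smooth boundary data.
2. *Unique continuation from infinity.* This is quoted from Anderson–Herzlich [AH], whose method uses $H$-harmonic coordinates, the Nash–Moser theorem, and the uniqueness theorems of Calderón and Mazzeo [M]. Biquard's shorter proof [B2] requires smooth boundary data or vanishing to infinite order.

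**What is new.** We use neither input. We require the trace-free part of the perturbation to be divergence-free, a gauge that goes back to York [Y]. The only positive indicial roots are then $n$ and $n+1$, and neither produces a logarithm (§4). For unique continuation we use Biquard's combination of geodesic gauge and Mazzeo's Carleman inequality, but prove the inequality for every weight $\lambda\ge n+\frac14$. It then supplies the infinite-order vanishing as well (§5).

Besides standard interior elliptic theory, §§2–6 use only Lee's linear Fredholm theorem and the formal Fefferman–Graham expansion. The case $m=\omega$ is in the Appendix. We do not address the other results of [A], such as regularity starting from an $L^{2,p}$ compactification.

## 2. Preliminaries

### Function spaces

Use collar coordinates $(x,y)$ near $\Sigma$. Let $\partial$ denote any coordinate derivative, and put $D=x\partial_x$. **Tensors are identified with their components in the frame $x\partial_x,\,x\partial_{y^i}$.** Thus the components of $g$ are the coordinate components of $\bar g$.

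Fix $\theta>0$ so that the exponents $\alpha,\mu$ in Theorem 1 lie in $(3\theta,1-\theta)$. Let $\Lambda^j_w=x^wC^{j,\theta}(M)$, with Hölder norms taken intrinsically, in a smooth conformally compact metric. Put $\Lambda_w=\bigcap_j\Lambda^j_w$. For non-integer $t>0$, let $\mathcal H^t$ be the space of smooth $u$ on $M$ with
$$|\partial^ju|\le C_j(1+x^{t-j})\quad\text{for all }j.$$
A map into $\Lambda_w$ or $\mathcal H^t$ is called smooth if it is smooth for each defining norm. Integration and the Leibniz and chain rules give the following facts.

* $\mathcal H^t\subset C^t(\bar M)\cap\Lambda_0$. The space $\Lambda_t$ consists of the elements of $\mathcal H^t$ whose Taylor coefficients of order $<t$ vanish on $\Sigma$.
* $\mathcal H^t$ is an algebra, preserved by $x\partial$ and by composition with smooth functions. Also $\partial\mathcal H^{t+1}\subset\mathcal H^t$ and $x\mathcal H^t\subset\mathcal H^{t+1}$.
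* If $t>1$ and $u,v\in\mathcal H^t$ vanish on $\Sigma$, then $uv\in\mathcal H^{t+1}$.

For $f$ on $\Sigma$, let $\tilde f(x,\cdot)$ be its convolution at scale $x$ with a Schwartz kernel of integral one and vanishing higher moments, using charts and a partition of unity. For every $t$ this maps $C^t(\Sigma)$ boundedly to $\mathcal H^t$, and $\tilde f=f+O(x^t)$.

### Linear theory

Write $\Delta=-\nabla^*\nabla$ and $\operatorname{div}=-\delta$, and set
$$F(g)=\operatorname{Ric}_g+ng,\qquad \beta_g=\delta_g+\tfrac12d\operatorname{tr}_g,\qquad B_g=\delta_g+\tfrac1{n+1}d\operatorname{tr}_g .$$
Thus $B_gh$ is $\delta_g$ of the trace-free part of $h$. At an Einstein metric the linearization of $F$ is $F'=L-\delta^*\beta$, where $L=\frac12\nabla^*\nabla-\mathring R$. Moreover
$$P:=\beta\delta^*=\tfrac12(\nabla^*\nabla+n),\qquad B\delta^*=\tfrac12\delta d+\tfrac n{n+1}d\delta+n .$$
The identities $F'\delta^*=0$ and $\beta F'=0$ give $L\delta^*=\delta^*P$ and $\beta L=P\beta$.

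**Lee's theorem** [L, Theorem C and Propositions D, E, G]. *If $g\in E^{2+\theta}$ and $0<w<n$, each of $L,P,B\delta^*:\Lambda^2_w\to\Lambda^0_w$ is Fredholm of index $0$, with kernel equal to its $L^2$ kernel.*

The positive operators $P$ and $B\delta^*$ are therefore invertible. Let $K=\ker L$ and $d=\dim K$. The range of $L$ is the $L^2$-annihilator of $K$. Hence, for $w,w'\in(0,n)$,
$$u\in\Lambda^2_{w'},\ Lu\in\Lambda^0_w\ \Longrightarrow\ u\in\Lambda^2_w.\tag{1}$$
For $\kappa\in K$ we have $P\beta\kappa=0$ and $(\Delta-2n)\operatorname{tr}\kappa=0$. By the maximum principle, $\operatorname{tr}\kappa=0$ and $\delta\kappa=0$.

### Model metrics

Fix a smooth metric $\gamma_*$ on $\Sigma$. Each conformal class has a unique representative $\gamma=\gamma_*e^A$ with $A$ symmetric and trace-free. This identifies $\mathcal C^s$ with a Banach space, and the variations $\dot\gamma$ are $\gamma$-trace-free.

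Put $k=\min(m,n-1)$. The formal Fefferman–Graham expansion ([FG]; see [GH, §2]) provides tensors $g_{(2j)}$, $2j<n$, with $g_{(0)}=\gamma$. They are polynomial in $\gamma^{-1}$ and the derivatives of $\gamma$ of order $\le2j$. For smooth $\gamma$, the metric $x^{-2}(dx^2+\sum_{2j\le k}x^{2j}g_{(2j)})$ has $F=O(x^{k+1})$, and $F=O(x^{n+1})$ if $n$ is odd and $k=n-1$. For $n=3$ the only correction is $g_{(2)}$, which is minus the Schouten tensor.

Near $\Sigma$ define
$$\hat b_\gamma=x^{-2}\Big(dx^2+\sum_{2j\le k}x^{2j}\tilde g_{(2j)}\Big).\tag{2}$$
Both $\hat b_\gamma$ and $F(\hat b_\gamma)$ are smooth functions of $\gamma\in\mathcal C^s$ with values in $\mathcal H^s$. Approximating $\gamma$ by smooth metrics shows that
$$\text{the Taylor coefficients of }F(\hat b_\gamma)\text{ of order}\le\min(m,n)\text{ vanish on }\Sigma.\tag{3}$$

### Diffeomorphisms

Call $g$ *normalized* if $\bar g=dx^2+\gamma$ along $\Sigma$, with $\gamma$ the representative just chosen.

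**Lemma 2.** *For $g\in E^s$ there is $\psi\in\mathcal D^{s+1}$ with $\psi^*g$ normalized. If $g$ tends in $C^{2+\theta}(\bar M)$ to a normalized metric, then $\psi\to\mathrm{id}$ in $C^3$.*

*Proof.* The Einstein equation gives $|dx|_{\bar g}=1$ on $\Sigma$. Write $\bar g|_{T\Sigma}=e^{2f}\gamma$. We need $d\psi(\partial_x)=e^f\bar\nabla x$ on $\Sigma$. Put $X=\frac f{e^f-1}(e^f\bar\nabla x-\partial_x)$, and let $\psi$ be the time-one flow of the $C^{s+1}$ field $x\tilde X$, cut off to the collar. On $\Sigma$ we have $d\psi=\exp(X\otimes dx)$ and $dx(X)=f$, which gives the required value. ∎

**Lemma 3.** *Let $g_1,g_2\in E^s$. Let $\phi$ be a diffeomorphism of $M$ with $\phi^*g_2=g_1$ that extends continuously by the identity to $\Sigma$. Suppose $u=\log(\phi^*x/x)$ satisfies $\partial u=O(x^{-1/4})$. Then:*

*(i) $\phi\in\mathcal D^{s+1}$;*

*(ii) the $C^{3+\theta}$ norms of $\phi^{\pm1}$ are bounded in terms of the $C^{2+\theta}$ norms of $\bar g_i^{\pm1}$;*

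*(iii) if $g_1=g_2\in\mathcal H^{2+\theta}$, then $\phi=\mathrm{id}$.*

*Proof.* We have $\phi^*\bar g_2=e^{2u}\bar g_1$. The transformation laws for the Christoffel symbols $\Gamma_i$ and Schouten tensors $\mathsf P_i$ of $\bar g_i$ give
$$\begin{aligned}\partial^2\phi&=\Gamma_1*\partial\phi+(\Gamma_2\circ\phi)*\partial\phi*\partial\phi+\partial u*\partial\phi,\\ \bar\nabla^2u&=\mathsf P_1-\phi^*\mathsf P_2+du\otimes du-\tfrac12|du|^2\bar g_1,\end{aligned}\tag{4}$$
where $*$ denotes contractions. By hypothesis $u$, and hence $\partial\phi$, is bounded. So $\partial^2u=O(x^{-1/2})$, and $\partial u$ is bounded. Bootstrapping in (4), for $\phi$ and its inverse, proves (i).

The boundary metrics and mean curvatures of $\bar g_1,\bar g_2$ determine $u$ and $\partial u$ on $\Sigma$. Integrating (4) in $x$ bounds them on a collar of controlled width. Elsewhere use $|du|_{g_1}\le|d\log x|_{g_1}+|d\log x|_{g_2}\circ\phi$. Bootstrapping gives (ii).

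In (iii), $(\phi,\partial\phi,u,\partial u)$ agrees on $\Sigma$ with the data of the identity. Along the lines $y=\text{const}$, (4) is an ODE for these data, with integrable Lipschitz constant $O(x^{\theta-1})$. By Gronwall's inequality $\phi=\mathrm{id}$ near $\Sigma$. Being an isometry, $\phi$ is the identity everywhere. ∎

## 3. Reduction to finitely many equations

Define
$$\Phi(b,h)=F(b+h)+\delta^*_{b+h}B_bh .$$
Its symbol in $h$ at $h=0$ is $u\mapsto\frac12|\xi|^2u+(\frac12-\frac1{n+1})(\operatorname{tr}u)\,\xi\otimes\xi$. Taking the trace shows that this is injective, so $\Phi$ is elliptic for small $h$.

Let $\phi_Z=\exp Z$, using a smooth metric on $\bar M$ that is a product near $\Sigma$. For small $Z\in\Lambda^2_{3/4}$ this is a diffeomorphism of $M$, and $\partial\log(\phi_Z^*x/x)=O(x^{-1/4})$.

Fix a normalized $g_*\in E^{2+3\theta}$ with conformal infinity $\gamma_0\in\mathcal C^s$.

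**Lemma 4.** *For $(b,h)$ in a neighbourhood $\mathcal N$ of $(g_*,0)$ in $C^{2,2\theta}(M)\times\Lambda^1_{3/4}$, there is a unique small $Z\in\Lambda^2_{3/4}$ with $B_{\phi_Z^*b}(b+h)=0$. It is continuous in $(b,h)$, and smooth when $b$ ranges over $\Lambda_0$.*

*Suppose also that $b\in\Lambda_0$, $F(b)\in\Lambda_{3/4}$ and $b+h\in E^{2+\theta}$. Then $h'=\phi_{Z*}(b+h)-b$ satisfies $B_bh'=0$, lies in $\Lambda_{3/4}$, and depends continuously on $(b,F(b),h)\in\Lambda_0\times\Lambda_{3/4}\times\Lambda^1_{3/4}$.*

*Proof.* The expression $B_{\phi_Z^*b}(b+h)\in\Lambda^0_{3/4}$ vanishes when $h=0$ and $Z=0$. It involves only $b$ and its first derivatives composed with $\phi_Z$. Since $2\theta>\theta$, it and its $Z$-derivative are continuous, and it is smooth for $b\in\Lambda_0$. At $(g_*,0,0)$ the $Z$-derivative is $-2B\delta^*$. The implicit function theorem gives the first assertion.

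By elliptic regularity $\phi_Z$ is locally $C^{3,\theta}$, so $\Phi(b,h')=0$ holds classically. The tensor $h'=\phi_{Z*}(b+h-\phi_Z^*b)$ is small in $\Lambda^1_{3/4}$ and varies continuously in the weighted supremum norm. Interior Schauder estimates bound it in every $\Lambda^j_{3/4}$, and interpolation gives continuity. ∎

**The base point.** The components of $g_*$ and $\hat b_{\gamma_0}$ agree on $\Sigma$, so their difference lies in $xC^{2,3\theta}$. Put
$$b_\gamma=\zeta(x/\epsilon)\,\hat b_\gamma+(1-\zeta(x/\epsilon))\,g_{\rm sm},$$
where $\zeta$ is a cutoff equal to $1$ near $0$ and $g_{\rm sm}$ is a smooth metric on $M$. Take $\epsilon$ small, and then $g_{\rm sm}$ close to $g_*$. This makes $b_0=b_{\gamma_0}$ as close to $g_*$ as we like in $x^{3/4}C^{2,2\theta}$. Lemma 4 gives
$$g_0=\phi_{Z*}g_*=b_0+h_0,\qquad h_0\in\Lambda_{3/4},\qquad B_{b_0}h_0=0 .$$

For a close enough approximation, $(b_0,h_0)\in\mathcal N$, and $B_{\phi_Z^*b_0}\delta^*_{g_*}$ is invertible for all weights in $I=[\frac34,n-\theta]$. The isometry $\phi_Z$ is uniformly $C^{3,\theta}$ in the intrinsic sense. Thus $B_{b_0}\delta^*_{g_0}$ is invertible for $w\in I$, and the linear theory of §2 holds for $g_0$. Since $g_0\in\Lambda_0$, these statements hold between $\Lambda^{j+2}_w$ and $\Lambda^j_w$ for every $j$. From now on $L,P,K$ refer to $g_0$.

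**The reduction.** At $(b_0,h_0)$ the derivative of $\Phi$ in $h$ is
$$\Phi_h=L+\delta^*(B_{b_0}-\beta)=L\circ\big(1+\delta^*P^{-1}(B_{b_0}-\beta)\big).$$
Recall that $1+UV$ is invertible whenever $1+VU$ is. Here $1+(B_{b_0}-\beta)\delta^*P^{-1}=B_{b_0}\delta^*P^{-1}$ is invertible. So for $w\in I$, the operator $\Phi_h$ has the same range as $L$ and a $d$-dimensional kernel, which is therefore independent of $w$.

Choose $\chi_1,\dots,\chi_d\in C_c^\infty(M)$ that are $L^2$-dual to a basis $\kappa_1,\dots,\kappa_d$ of $K$. Choose a linear map $\ell$ to $\mathbb R^d$, given by integration against compactly supported smooth tensor densities, that is injective on $\ker\Phi_h$. By the implicit function theorem, the system
$$\Phi(b_\gamma,h)=\sum_i\eta_i\chi_i,\qquad \ell(b_\gamma+h)=\xi\tag{5}$$
has a unique solution $(h_p,\eta(p))$ near $(h_0,0)$ in $\Lambda^2_{3/4}\times\mathbb R^d$. It depends smoothly on $p=(\gamma,\xi)$ in a neighbourhood $\mathcal U\subset\mathcal C^{k+\theta}\times\mathbb R^d$ of $p_0=(\gamma_0,\ell(g_0))$.

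Put $g_p=b_\gamma+h_p$. Shrink $\mathcal U$ so that $\operatorname{Ric}_{g_p}<0$, $(b_\gamma,h_p)\in\mathcal N$, and the linearization $\mathcal A_p$ of (5) in $(h,\eta)$ is invertible for all $w\in I$. Schauder estimates, and the implicit function theorem in each $\Lambda^j_{3/4}$, show that $p\mapsto h_p$ is smooth into $\Lambda_{3/4}$. The identity $(u,0)=\mathcal A_p^{-1}(\Phi_hu,\ell u)$ gives
$$u\in\Lambda_{3/4},\quad \Phi_hu\in\Lambda_w,\quad w\in I\quad\Longrightarrow\quad u\in\Lambda_w,\tag{6}$$
and shows that this implication preserves smooth dependence on parameters.

If $\eta(p)=0$, the Bianchi identity gives $(\nabla^*\nabla-\operatorname{Ric})B_{b_\gamma}h_p=0$. As in [GL], the maximum principle forces $B_{b_\gamma}h_p=0$, and hence $F(g_p)=0$. Define
$$\mathcal S^s=\{p\in\mathcal U:\eta(p)=0,\ \gamma\in\mathcal C^s\}.$$

## 4. Boundary regularity

The construction above depends on $s$ only through $k$ and $\theta$. In this section $s=m+\alpha$ may be any admissible exponent with $\min(m,n-1)=k$ and $\theta\le\alpha\le1-\theta$.

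**Proposition 5.** *If $p\in\mathcal S^s$, then $g_p\in\mathcal H^s$, so $g_p\in E^s$. A family in $\mathcal S^s$ that is smooth in $\mathcal C^s\times\mathbb R^d$ gives a smooth family in $\mathcal H^s$.*

As is usual for degenerate equations (compare [AC]), we treat tangential derivatives first. Every step uses only (6), continuous linear maps and composition with smooth functions, so every step preserves smooth dependence. Write $b=b_\gamma$ and $h=h_p$.

### Tangential derivatives

Taylor's formula gives $\Phi_hh=-F(b)+Q$, with $Q$ at least quadratic in $h$. By (3) and (6), $h\in\Lambda_w$ implies $h\in\Lambda_{\min(2w,k+\alpha)}$. Hence $h\in\Lambda_{k+\alpha}$. This proves the proposition when $m<n$. Assume from now on that $n$ is odd and $m\ge n$, so that $k=n-1$.

Let $\mathcal L^j$ denote a product of $j$ Lie derivatives along smooth vector fields on $\Sigma$, extended to the collar and cut off. We claim that
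$$\mathcal L^jh\in\Lambda_{k+\alpha}\qquad(j\le m-k).\tag{7}$$
By induction on $j$ we have $\mathcal L^jh\in\Lambda_{k+\alpha-1}\subset\Lambda_{3/4}$. Apply $\mathcal L^j$ to the diffeomorphism-invariant equation
$$F(b)+[\Phi(b,h)-\Phi(b,0)]=0.$$
This expresses $\Phi_h\mathcal L^jh$ as $-\mathcal L^jF(b)$ plus terms multilinear in the $\mathcal L^ib\in\Lambda_0$ and the $\mathcal L^ih$ with $i<j$. Each term contains a factor of the second kind. By (3) and the inductive hypothesis, everything lies in $\Lambda_{k+\alpha}$. Now (6) gives (7).

### Four ordinary differential equations

Let $c=x^{-2}(dx^2+c_x)$ be a metric near $\Sigma$, with $c_x$ tangential, and let $u$ be a symmetric tensor. Denote the normal component of $u$ by $a$, its mixed part by $v$, and its tangential part by $fc_x+q$, with $q$ trace-free. Put $Ju=(u,x\partial u,x^2\partial^2u)$. An *error* is a sum of terms of two kinds:

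* an entry of $Ju$ containing a $y$-derivative, times a smooth function of $c$;
* an entry of $Ju$, times an entry of $Ju$ or a differentiated entry of $Jc$, times a smooth function of $(Jc,Ju)$.

By the conformal change formula, the components of $F(g)$ are universal smooth functions of $Jg$. Modulo errors, $F(c+u)-F(c)$ is therefore computed by linearizing at hyperbolic space on tensors depending only on $x$. With $z=Df+a$, its normal, mixed and tangential parts are
$$-\tfrac n2(D-2)z,\qquad 0,\qquad-\tfrac12\big((D-2n)z\big)c_x-\tfrac12D(D-n)q.\tag{8}$$
For $a=v=0$ these are the linearized Riccati and Gauss–Codazzi equations [GH, §2]. In general, one removes $a$ and $v$ by a vector field depending only on $x$, which changes neither $z$ nor $q$.

Let $\mathring u$ be the trace-free part of $u$. By conformal covariance of the divergence, $B_cu=0$ is equivalent to
$$x\operatorname{div}_{\bar c}(x^2\mathring u)=(n+1)\,(x^2\mathring u)(\partial_x,\cdot).\tag{9}$$
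The normal component of $\mathring u$ is $\frac n{n+1}(a-f)$. In (8), the tangential trace minus the normal part is $n(n-1)z$. Taking $c=b$ and $u=h$, we obtain
$$(D-n-1)(a-f)=G_1,\quad (D-n-1)v=G_2,\quad Df+a=G_3,\quad D(D-n)q=G_4.\tag{10}$$
Here $G_1,G_2$ are errors, and $G_3,G_4$ are errors plus components of $F(b)$.

We record a consequence of integrating (10). If $u,Du\to0$ at $\Sigma$ and all $G_i=O(x^{n+\epsilon})$ with $0<\epsilon<1$, then
$$u=x^n\sigma+O(x^{n+\epsilon}),\qquad Du=nx^n\sigma+O(x^{n+\epsilon}),\tag{11}$$
where $\sigma(y)$ is continuous, tangential and trace-free. Indeed, the first three equations give $a,v,f=O(x^{n+\epsilon})$, and the last gives $(D-n)q=O(x^{n+\epsilon})$.

### Normal derivatives

In a boundary chart let
$$\mathcal T^l=\{u:\partial_y^ju\in\mathcal H^{l+\alpha}\text{ for }j\le m-l\}.$$
By (7), $h\in\mathcal T^{n-1}$. We must show that $h\in\mathcal T^m=\mathcal H^s$.

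**Lemma 6.** *Let $l<m$, $e\in\mathbb Z$, $u\in\mathcal T^l$ and $(D-e)u=G\in\mathcal T^{l+1}$. If $e=l+1$, assume that the coefficient of $x^{l+1}$ in $G$ vanishes. Then $u\in\mathcal T^{l+1}$, with estimates linear in $(u,G)$.*

*Proof.* Since $\partial_y$ commutes with $D$, we may assume $m=l+1$. Then $\partial_yu\in\mathcal H^{l+\alpha}$, so only pure $x$-derivatives remain to be estimated. The function $U=\partial_x^{l+1}u$ is $O(x^{\alpha-1})$ and satisfies
$$(D+l+1-e)U=\partial_x^{l+1}G=G_0(y)+O(x^\alpha).$$
The homogeneous solution $x^{e-l-1}$ is excluded by the bound on $U$ if $e\le l$, and is $O(x)$ if $e\ge l+2$. If $e=l+1$, then $G_0=0$. In every case $U=U_0(y)+O(x^\alpha)$, with $U_0$ bounded and $(l+1-e)U_0=G_0$. The equation now gives $D^iU=O(x^\alpha)$ for all $i\ge1$, as required. ∎

Suppose $h\in\mathcal T^l$ with $n-1\le l<m$. The properties of $\mathcal H^t$ in §2 show that every error, and so every $G_i$, lies in $\mathcal T^{l+1}$. Apply Lemma 6 successively to
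$$a-f,\quad v,\quad f,\quad (D-n)q,\quad q,\qquad\text{with}\quad e=n+1,\ n+1,\ -1,\ 0,\ n.$$
This gives $h\in\mathcal T^{l+1}$, once we check the vanishing condition in the two cases where it applies.

*The case $l+1=n$.* By (3) and (7), every $G_i$ is $O(x^{n+\alpha})$. Thus $(D-n)q=O(x^{n+\alpha})$, which is the condition. We also obtain (11) for $h$.

*The case $l+1=n+1$.* Now $\sigma\in C^{1+\alpha}$, and $u=h-x^n\tilde\sigma$ satisfies $u,\partial_yu\in\Lambda_{n+\alpha}$. Put $c=b+x^n\tilde\sigma$. Since $F(c+u)=0$ and the mixed entry in (8) is zero, the mixed part of $F(c)$ is $O(x^{n+1+\alpha})$. By the Codazzi equation this part equals
$$\tfrac12x^2\big(\operatorname{div}_{c_x}\partial_xc_x-d\operatorname{tr}_{c_x}\partial_xc_x\big).$$
The Taylor expansion of $c_x$ is even below order $n$, and $n$ is odd. Hence the coefficient of $x^{n+1}$ here is $\frac n2\operatorname{div}_\gamma\sigma$, and so $\operatorname{div}_\gamma\sigma=0$. Equation (9) now gives
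$$(D-n-1)\big(\tfrac n{n+1}(a-f),\,v\big)=-x^{n+1}(0,\operatorname{div}_\gamma\sigma)+O(x^{n+1+\alpha})=O(x^{n+1+\alpha})$$
for the components of $h$. This is the condition, and Proposition 5 is proved. ∎

## 5. Unique continuation and transversality

In this section the metric is $g=g_0$, whose components lie in $\mathcal H^{2+\theta}$.

**Proposition 7.** *Let $w=n+\frac12$. If $\kappa\in K\cap\Lambda_w$, then $\kappa=0$.*

*Proof.* Write $|u|_j=\sum_{i\le j}|\nabla^iu|$.

**Step 1: a distance function.** We measure distance from an interior hypersurface, which avoids any loss of derivatives at $\Sigma$. The Weyl tensor $W$ lies in $\Lambda_1$, and $\nabla^2(1/x)=g/x+O(1)$. So for small $\epsilon$ the shape operator of $\{x=\epsilon\}$ is close to the identity. Along its outward normal geodesics, $1/x$ increases and is comparable to $e^r$, where $r$ is arclength. The Riccati equation keeps the shape operator close to the identity. The normal exponential map onto $\{x\le\epsilon\}$ is thus a proper local diffeomorphism, injective over the inner boundary, and hence a diffeomorphism.

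Put $N=\nabla r$ and $\nabla^2r=g-dr^2+T$. The Riccati equation reads
$$\nabla_NT+2T+T^2=W*N*N.$$
On commuting $\nabla^j$ with $\nabla_N$, the top-order commutator has a favourable sign because $\nabla N\ge0$. Inductively, $N|\nabla^jT|\le-\frac32|\nabla^jT|+O(e^{-r})$, so $|T|_j=O(e^{-r})$ for all $j$. Below, $A$ denotes any tensor with these bounds.

Let $\varphi_t$, $t\ge0$, be the flow of $N$. We have $\partial_t\varphi_t^*u=\mathcal L_N\varphi_t^*u$ and $0\le\nabla N\le1+O(e^{-r})$. The same commutation and Gronwall's inequality give, for a tensor $u$ with $i$ covariant indices,
$$|\varphi_t^*u|_j\le Ce^{(i+j)t}\,|u|_j\circ\varphi_t.\tag{12}$$

**Step 2: geodesic gauge.** First, $\kappa(N,N)\in\Lambda_{w+1}$. To see this, let $X=e^rN$ and $U=\kappa(X,X)$. Then
$$\nabla X=e^r(\mathrm{Id}+T),\qquad \Delta X=X+e^rA,\qquad\Delta\kappa=-2\kappa+A*\kappa.$$
Since $\delta\kappa=0$ and $\operatorname{tr}\kappa=0$, the leading terms of $\Delta U$ cancel, and $\Delta U\in\Lambda_{w-1}$. Also $U\to0$ at infinity. As $0<w-1<n$, the function $e^{-(w-1)r}$ is a barrier for large $r$. The maximum principle and interior estimates give $U\in\Lambda_{w-1}$, as claimed.

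Define
$$f=-\tfrac12\int_0^\infty\varphi_t^*\big(\kappa(N,N)\big)\,dt,\qquad Z=-\int_0^\infty\varphi_t^*\big((\kappa(N,\cdot)-df)^\sharp\big)\,dt.$$
Because $w>3$, (12) gives $|f|_4=O(e^{-(w+1)r})$ and $|Z|_3=O(e^{-wr})$. We have $Zr=f$ and $(\mathcal L_Zg)(N,\cdot)=d(Zr)+[N,Z]^\flat=\kappa(N,\cdot)$. So $h=\kappa-\mathcal L_Zg$ satisfies
$$h(N,\cdot)=0,\qquad F'h=0,\qquad |h|_2=O(e^{-wr}).$$

**Step 3: a differential inequality.** Put $\omega=\beta h$, $\rho=\omega(N)$ and $\tau=\operatorname{tr}h$. The equation $F'h=0$ is
$$\Delta h+2h-2\tau g=-2\delta^*\omega+A*h.\tag{13}$$
Differentiating $h(N,\cdot)=0$ gives
$$\delta h(N)=\tau+A*h,\qquad(\Delta h)(N,N)=2\tau+A*h,\qquad(\Delta h)(N,\cdot)=2\delta h+A*h+A*\nabla h.$$
Also $2\delta^*\omega(N,\cdot)=\mathcal L_N\omega+d\rho-2\omega+2\rho\,dr+A*\omega$. The normal components of (13) and the definition of $\omega$ therefore yield
$$\begin{gathered}N\rho=A*h,\qquad N\tau+2\tau=2\rho+A*h,\\ \mathcal L_N\omega=d(\tau-\rho)+2(\tau-\rho)\,dr+A*h+A*\nabla h.\end{gathered}$$
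Integrate these equations in turn from infinity. By (12),
$$|\rho|_2+|\tau|_2+|\omega|_1\le C\int_0^\infty e^{4t}\,(e^{-r}|h|_2)\circ\varphi_t\,dt.$$

For tensors tangent to the level sets of $r$, write $u'=\nabla_Nu$. Let $\nabla^T$ and $\Delta^T$ be the connection and Laplacian of the level sets, and put $\mathcal Pu=u''+nu'+\Delta^Tu$. The tangential part of $\Delta h+2h$ is $\mathcal Ph+A*h+A*h'$. So (13) gives
$$|\mathcal Ph|\le Ce^{-r}\Big(|h|_1+\int_0^\infty e^{3t}\,|h|_2\circ\varphi_t\,dt\Big).\tag{14}$$

Take $L^2$ norms with respect to $e^{-nr}dV_g$. The divergence of $N$ for this measure is $O(e^{-r})$, so the flow distorts it by bounded factors. Put $\|u\|_{j,\lambda}=\|e^{\lambda r}|u|_j\|$. On any region $\{r\ge r_1\}$, Minkowski's inequality turns (14) into
$$\|\mathcal Ph\|_{0,\lambda+1}\le C\Big(\|h\|_{1,\lambda}+\frac{\|h\|_{2,\lambda}}{\lambda-3}\Big)\qquad(\lambda>3).\tag{15}$$

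**Step 4: the Carleman inequality.** There are $r_0$ and $C$ such that
$$\lambda^{1/2}\|u\|_{1,\lambda}+\lambda^{-1/2}\|u\|_{2,\lambda}\le C\|\mathcal Pu\|_{0,\lambda}\qquad(\lambda\ge n+\tfrac14)\tag{16}$$
for all tangential $u$ supported in $\{r\ge r_0\}$ with $\|u\|_{2,\lambda}<\infty$.

By density we may take $u$ smooth with compact support. Put $v=e^{\lambda r}u$ and
$$Y=e^{\lambda r}\mathcal Pu=v''-(2\lambda-n)v'+\lambda(\lambda-n)v+\Delta^Tv.$$
Let $Q=\lambda\|v'\|^2+\|\nabla^Tv\|^2+\lambda^2\|v\|^2$. Since $\nabla^T(v')=(\nabla^Tv)'+\nabla^Tv+A*v+A*\nabla^Tv$, integration by parts gives
$$\langle Y,\tfrac12v-v'\rangle=(2\lambda-n-\tfrac12)\|v'\|^2+\tfrac12\|\nabla^Tv\|^2+\tfrac12\lambda(\lambda-n)\|v\|^2+O(e^{-r_0})Q.$$
For large $r_0$ the right side is at least $Q/C$. The left side is at most $C\lambda^{-1/2}Q^{1/2}\|Y\|$. Hence $Q\le C\lambda^{-1}\|Y\|^2$. The formula for $Y$ then gives $\|\Delta v\|\le C\lambda^{1/2}\|Y\|$, and the Bochner formula gives the same bound for $\|\nabla^2v\|$. Substituting $u=e^{-\lambda r}v$ proves (16).

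**Step 5: $h$ vanishes near infinity.** Let $u=\chi(r)h$, where $\chi$ rises from $0$ to $1$ on $[r_0,r_0+1]$. We know that $\|u\|_{2,\lambda}<\infty$ for $\lambda=n+\frac14$. Whenever this norm is finite, (15) gives $\|\mathcal Pu\|_{0,\lambda+1}<\infty$.

Apply (16) to $e^{\epsilon\psi}u$, where $\psi=R\tanh(r/R)$ and $R\ge1$. The commutator $[\mathcal P,e^{\epsilon\psi}]u$ is $O(\epsilon)|e^{\epsilon\psi}u|_1$. It is absorbed for a small $\epsilon>0$ independent of $R$ and $\lambda$. Letting $R\to\infty$ gives $\|u\|_{2,\lambda+\epsilon}<\infty$. Hence the norm is finite for every $\lambda$.

Now (15) and (16) give, with norms over $\{r\ge r_0+1\}$,
$$\lambda^{1/2}\|h\|_{1,\lambda}+\lambda^{-1/2}\|h\|_{2,\lambda}\le C\big(\|h\|_{1,\lambda}+\lambda^{-1}\|h\|_{2,\lambda}+e^{\lambda(r_0+1)}\big).$$
Absorb the first two terms on the right and let $\lambda\to\infty$. This gives $h=0$, that is, $\kappa=\mathcal L_Zg$, on $\{r>r_0+1\}$.

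**Step 6: continuation inward.** This is Nomizu's argument [N], which plays the same role in [AH]. In harmonic coordinates $g$ is analytic [DK], and so is $\kappa$, since $L\kappa=0$. Let $\Omega$ be the skew part of $\nabla Z$. The equation $\mathcal L_Zg=\kappa$ says $\nabla Z=\Omega+\frac12\kappa$, and the Ricci identity expresses $\nabla\Omega$ linearly in $\mathrm{Rm}*Z$ and $\nabla\kappa$. Thus $(Z,\Omega,1)$ is a parallel section for an analytic linear connection defined on all of $M$.

A germ of such a section extends over any convex analytic chart containing its base point. Indeed, its radial parallel transport is analytic and is parallel near that point, hence throughout the chart. So the germ continues along every path. Since $\pi_1(\bar M,\Sigma)=0$, the end is connected and its loops generate $\pi_1(M)$. The continuation is therefore single-valued, and $\kappa=\mathcal L_Zg$ on $M$. Finally $\int|\kappa|^2=2\int\langle\delta\kappa,Z\rangle=0$, because the boundary term is $O(e^{(n-2w)r})$. ∎

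**Proposition 8.** *The derivative $\partial_\gamma\eta(p_0)$ maps the smooth directions onto $\mathbb R^d$.*

*Proof.* Let $\kappa\in K\subset\Lambda_{n-1/2}$, and let $\mathcal L$ be a tangential Lie derivative. Since $\mathcal Lg_0\in\Lambda_0$, differentiating $L\kappa=0$ gives $L\mathcal L\kappa\in\Lambda_{n-1/2}$. By (1), $\mathcal L\kappa\in\Lambda_{n-1/2}$.

We have $F'\kappa=0$, $B_{g_0}\kappa=0$ and $g_0-b_0\in\Lambda_2$. So $\kappa$ satisfies (10) with right sides $O(x^{n+1/2})$, and has an expansion (11) with coefficient $\sigma_\kappa$. If $\sigma_\kappa=0$, interior estimates give $\kappa\in\Lambda_{n+1/2}$, and Proposition 7 gives $\kappa=0$. The tensors $\sigma_{\kappa_1},\dots,\sigma_{\kappa_d}$ are therefore linearly independent.

Differentiate (5) in a direction $\dot\gamma$ and pair with $\kappa_i$. The term $\Phi_h\dot h$ lies in the range of $L$. The variation of the gauge term in $b$ is $\delta^*$ of an element of $\Lambda_{3/4}$. Both pair to zero. Let $\nu$ be the outward normal of $\{x\ge\epsilon\}$. Green's formula gives
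$$\dot\eta_i=\int_M\langle F'\dot b,\kappa_i\rangle=\lim_{\epsilon\to0}\int_{x=\epsilon}\Big(\tfrac12\langle\dot b,\nabla_\nu\kappa_i\rangle-\tfrac12\langle\nabla_\nu\dot b,\kappa_i\rangle-\kappa_i(\nu,\beta\dot b)\Big).$$
On components, $\nabla_\nu$ acts as $-D$ to leading order. Thus $\nabla_\nu\dot b=O(x)$, and $\kappa_i(\nu,\cdot)=O(x^{n+1/2})$ by (11). Only the first term survives:
$$\dot\eta_i=-\frac n2\int_\Sigma\langle\dot\gamma,\sigma_{\kappa_i}\rangle\,dV_{\gamma_0}.$$
These functionals are independent on trace-free $\dot\gamma$. They remain so on any set of directions that is dense in $C^0$. ∎

## 6. Proof of Theorem 1

Given $g$, normalize it by Lemma 2 and carry out §3. Proposition 5 gives $g_0\in E^s$, and Lemma 3(i) gives the regularity of the diffeomorphism relating $g$ to $g_0$. This proves (b). It also shows that the images of the maps
$$\mathcal S^s\to\mathcal E^s,\qquad p\mapsto[g_p],\tag{17}$$
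cover $\mathcal E^s$.

By Proposition 8, after shrinking $\mathcal U$, the equation $\eta=0$ can be solved for the components of $\gamma$ along $d$ fixed smooth directions. Thus $\mathcal S^s$ is a smooth graph of codimension $d$ in $\mathcal C^s\times\mathbb R^d$, simultaneously for all the exponents allowed in §4. By Proposition 5, $p\mapsto g_p$ is smooth into $C^s(\bar M)$. We show that the maps (17) form an atlas.

**They are injective for small $\mathcal U$.** Suppose $p_i,p_i'\to p_0$ in $\mathcal S^{k+\theta}$ and $\phi_i^*g_{p_i'}=g_{p_i}$, with $\phi_i\in\mathcal D^{3+\theta}$. Both metrics are normalized with the same conformal infinity $\gamma_i$, so $d\phi_i=\mathrm{Id}$ on $\Sigma$. By Lemma 3(ii) and (iii), $\phi_i\to\mathrm{id}$ in $C^3$. Hence $\phi_i=\phi_{Z_i}$ with $Z_i\to0$ in $\Lambda^2_{3/4}$. Both $Z_i$ and $0$ solve the equation of Lemma 4 for $(b_{\gamma_i},h_{p_i})$. So $Z_i=0$ and $p_i=p_i'$ for large $i$.

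**They are open.** Let $g_i\to g_p$ in $E^s$, with conformal infinities $\gamma_i$. Normalize $g_i$ by Lemma 2. The components of $g_i-b_{\gamma_i}$ then vanish on $\Sigma$ and tend to $h_p$ in $C^2(\bar M)$, hence in $\Lambda^1_{3/4}$. Lemma 4 gives isometric metrics $b_{\gamma_i}+h_i'$ with $\Phi(b_{\gamma_i},h_i')=0$ and $h_i'\to h_p$ in $\Lambda_{3/4}$.

By uniqueness in (5), these metrics are $g_{p_i}$ with $p_i\to p$ in $\mathcal S^s$. Proposition 5 and Lemma 3(i) give $[g_i]=[g_{p_i}]$. Since $\mathcal D^{s+1}$ acts by homeomorphisms, (17) is open.

**The transition maps are smooth.** Mark a second chart by primes, and suppose $\phi^*g_{p_1}=g'_{p_1'}$. As above, $d\phi=\mathrm{Id}$ on $\Sigma$. So $p\mapsto\phi^*g_p-b'_\gamma$ is smooth into $\Lambda^1_{3/4}$, and Lemma 4 gives a smooth map $p\mapsto Z_p$ near $p_1$. The transition map is
$$p\mapsto\big(\gamma,\ \ell'(\phi_{Z_p*}\phi^*g_p)\big).$$
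It is smooth, because a change of variables moves $\phi_{Z_p}$ onto the smooth compactly supported densities defining $\ell'$.

**The quotient is Hausdorff.** The quotient map is open. The orbit relation is closed by Lemma 3(i), (ii) and the Arzelà–Ascoli theorem.

In each chart, $\Pi$ is the restriction of the projection $\mathcal C^s\times\mathbb R^d\to\mathcal C^s$ to a submanifold of codimension $d$. It is therefore smooth and Fredholm of index $d-d=0$. Since $\mathcal C^s$ is infinite dimensional, so is $\mathcal E^s$. This proves (a).

For (c), apply Proposition 5 with exponent $m+\mu$. It shows that $p\mapsto g_p$ is smooth for the $C^{m,\mu}$ norms, and the preceding arguments apply unchanged. The quotient is separable because $C^{m,\alpha}$ is separable in the $C^{m,\mu}$ norm. For $m=\infty$ and odd $n$, take $k=n-1$ and apply Proposition 5 for every $m\ge k$ on the same $\mathcal U$. The case $m=\omega$ is treated below. ∎

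**Remark.** The graph charts restrict to other classes of boundary data. Little Hölder conformal infinities give a manifold whose model spaces are both complete and separable. Smooth conformal infinities give a Fréchet manifold in every dimension. With the polyhomogeneity theorem of [CDLS], which Anderson also invokes, this recovers [A, Theorem 5.6].

## Appendix: the case $m=\omega$

Let $n$ be odd, and take $\bar M$, $x$, the collar and $\gamma_*$ analytic. We show that $\mathcal E^\omega$ is the subspace $\Pi^{-1}(\mathcal C^\omega)$ of $\mathcal E^\infty$. The charts then restrict to it, because the $d$ directions in §6 may be chosen analytic.

We use the Fuchsian Cauchy–Kovalevskaya theorem [BG, KR]. *If $A(y)$ and $f$ are analytic and the eigenvalues of $A$ have positive real part, then $DV+AV=xf(x,y,V,\partial_yV)$ has locally exactly one solution that is continuous in $x\ge0$, holomorphic in $y$ and zero at $x=0$. This solution is analytic.*

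Fix an analytic $\gamma$ and omit the mollification in (2). Sections 3 and 4 give a representative $b+h$ with $h$ smooth on $\bar M$ and $\bar b$ analytic near $\Sigma$.

We first use Angenent's parameter trick [An]. Let $V_i$ be analytic vector fields spanning $T\Sigma$. Let $\psi_t$ be the time-one flow of $\zeta(x)\sum t_iV_i$, with $\zeta$ a cutoff supported in a thin collar. Then $\psi_t^*b\in\Lambda^2_0$ and $F(\psi_t^*b)\in\Lambda^0_{3/4}$ are analytic in $t$. The tensor $\psi_t^*h$ solves (5) with reference metric $\psi_t^*b$, so it is analytic in $t$ by the analytic implicit function theorem. Consequently $U=(h,Dh,x\partial_yh)$ extends holomorphically to a fixed complex neighbourhood in $y$, where it is $O(x^{3/4})$.

By ellipticity, $\Phi=0$ can be written as $DU=f(x,y,U,x\partial_yU)$ with $f$ analytic. Cauchy's estimates give $\partial_x^jU=O(x^{-j})$ for complex $y$, while $\partial_x^jU$ is bounded for real $y$. By the two-constants theorem it is $O(x^{-1/2})$ on a smaller complex neighbourhood, depending on $j$.

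We may therefore write $U=U_j+x^jV$, where $U_j$ is the Taylor polynomial of degree $j$ in $x$, with analytic coefficients, and $V$ is continuous in $x$, holomorphic in $y$ and zero at $x=0$. Then $V$ solves a Fuchsian system with $A=j-\partial_Uf(0,y,0,0)$. Taking $j$ large shows that $h$ is analytic near $\Sigma$.

The collar and the harmonic charts of $b+h$ define a second analytic structure on $\bar M$. By the Grauert–Cartan approximation theorem [G], each element of $\mathcal D^\infty$ is a $C^\infty$ limit of diffeomorphisms that fix $\Sigma$ pointwise and are analytic between the two structures. So the orbit of $b+h$ meets $E^\omega$ in a dense subset. By (4), any two of these analytic representatives differ by an analytic diffeomorphism. Hence $\mathcal E^\omega\to\Pi^{-1}(\mathcal C^\omega)$ is bijective, continuous and open. ∎
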